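\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Clifford indices and the gonality sequence]{Clifford Indices in Every Rank and the Gonality Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead attached to a smooth projective curve of genus $g\ge4$ a Clifford index $\gamma_n$, defined by the semistable bundles of rank $n$ with more than $n$ sections, and asked whether it is determined by the gonality sequence $d_1,d_2,\ldots$ of the curve. We show that it is, by giving a closed formula valid for every curve and every rank. We also find, on every curve, all the degrees in which such bundles exist, and we remove the slope inequalities from the hypotheses of the theorem of Lange and Newstead on bundles of degree $d_n$.
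\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge4$. For a vector bundle $E$ on $C$ of rank $n$ and slope $\mu(E)$, put
$$
\gamma(E):=\frac1n\big(\deg E-2(h^0(E)-n)\big).
$$
Lange and Newstead \cite{ln} define $\gamma_n$ as the smallest value of $\gamma(E)$ on semistable bundles of rank $n$ with $\mu(E)\le g-1$ and $h^0(E)\ge n+1$. Requiring $h^0(E)\ge 2n$ instead gives a second invariant $\gamma_n'$. The number $\gamma_1$ is the classical Clifford index, and $\gamma_n\le\gamma_n'\le\gamma_1$. The basic tool for studying these invariants is the \emph{gonality sequence}
$$
d_r:=\min\{\deg L\;|\;L\text{ a line bundle with }h^0(L)\ge r+1\}.
$$

The first main theorem of that paper \cite[Theorem 4.15]{ln} says that the largest number of sections of a semistable bundle of rank $n$ and degree $d_n\neq nd_1$ is $n+1$, provided that the \emph{slope inequalities} $\frac{d_p}{p}\ge\frac{d_{p+1}}{p+1}$ hold for all $p<n$. These inequalities fail for smooth plane curves and for many other special curves \cite{lm}. The index $\gamma_n$ is computed in \cite{ln} when $n=2$, when $n\ge g-3$ and when $\gamma_1\le2$. Assuming slope inequalities, $\gamma_3$ and $\gamma_4$ are expressed through the $d_r$ and the unknown numbers $\gamma_3'$ and $\gamma_4'$, and a lower bound of the same kind is found for $\gamma_5$ \cite[Theorems 6.1, 6.2 and 7.3]{ln}. Problems 9.1 and 9.6 of \cite{ln} ask for bounds in higher rank, and whether the gonality sequence determines $\gamma_n$.

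Later, Lange and Newstead \cite{ln2} obtained $\gamma_3$ for general curves, for plane curves of degree at least $10$ and for curves of Clifford dimension at least $3$. Most of the subsequent work concerns $\gamma_n'$ and the equality $\gamma_n'=\gamma_1$ predicted by Mercat's conjecture \cite{m}. In rank two this equality fails on certain sections of K3 surfaces \cite{fo} and holds on the general curve \cite{bf}. Feyzbakhsh and Li \cite{fl} computed $\gamma_n'$ for smooth plane curves and, when $g\ge n^2$, for curves generating the Picard group of a K3 surface. The degrees of semistable bundles of rank $n$ with $n+1$ sections are known on a general curve, through work on Butler's conjecture (see \cite{bbn} and \cite[Section 2.3]{bpn}).

Here we treat all curves and all ranks. The answers are given in terms of the numbers
$$
a_n:=\min_{1\le p\le n}\frac{d_p}{p}\qquad\text{and}\qquad e_n:=\lceil na_n\rceil\le d_n .
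$$

The paper is arranged as follows. Section 2 collects the facts that we use. In Section 3 we prove two inequalities which hold for the gonality sequence of any curve, and which take the place of the slope inequalities. In Section 4 we prove the following two theorems.

\medskip
\noindent{\bf Theorem \ref{thm:exist}.}
\emph{There exists a semistable bundle of rank $n$ and degree $d$ with $h^0\ge n+1$ if and only if $d\ge e_n$.}

\medskip
\noindent{\bf Theorem \ref{thm:dn}.}
\emph{Let $E$ be a semistable bundle of rank $n$ and degree $d\le d_n$. Then
$$h^0(E)\le n+1,$$
unless $d=d_n=nd_1$ and $E$ is not stable. If $d_n\ne nd_1$, the bound is attained in every degree $d$ with $e_n\le d\le d_n$.}

\medskip
\noindent In particular \cite[Theorem 4.15]{ln} is true with no hypothesis on the ratios $\frac{d_p}{p}$.

In Section 5 we construct filtrations which give a lower bound for $n\gamma_n$. This bound is sharp except possibly in one boundary case, where it may be too small by $1$. That case is settled in Section 6. In Section 7 we deduce the main result.

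\medskip
\noindent{\bf Theorem \ref{thm:main}.}
\emph{For every curve $C$ of genus $g\ge4$,
$$
\gamma_n=\min\left\{\gamma_1,\frac{e_n-2}{n}\right\}\ \text{ if } n\neq4,\qquad
\gamma_4=\min\left\{\gamma_1,\frac{e_4-2}{4},\frac{d_2-2}{2}\right\}.
$$}

\noindent The index $\gamma_n'$ does not appear, and the two problems of \cite{ln} quoted above are solved. Plane curves show that the extra term in rank $4$ is needed. For a general curve, and indeed for any Petri curve, of genus $g\ge5$ the formula becomes
$$
\gamma_n=\frac1n\left(g-\left\lfloor\frac{g}{n+1}\right\rfloor+n-2\right)\qquad\text{for all }n
$$
(Corollary \ref{cor:general}). Section 8 records two questions which we leave open.

As in \cite{ln}, we rely on a lemma of Paranjape and Ramanan and on the dual span construction. The idea of cutting a bundle along an extremal subbundle comes from Xiao's proof of Clifford's theorem \cite[Theorem 2.1]{bgn}, and was used together with the lemma of Paranjape and Ramanan in rank three in \cite{ln2}. What allows us to work in every rank is that we choose the subbundle so that the slopes stay in a fixed interval, and then use Section 3 to show that the losses from the different factors do not accumulate.

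The ground field is algebraically closed of characteristic $0$. We write $K$ for the canonical bundle and abbreviate $\gamma_1$ to $c$. A subbundle or quotient bundle of $E$ is \emph{proper} if its rank lies strictly between $0$ and $\rk E$.

\section{Basic facts}

On a curve of any genus we have $d_r<d_{r+1}$ and $d_{r+s}\le d_r+d_s$. A line bundle \emph{computes} $d_r$ if it has degree $d_r$ and $h^0\ge r+1$; it is then generated and has $h^0=r+1$ (see \cite[Lemma 4.2]{ln}). By subadditivity, $d_n=nd_1$ implies $d_p=pd_1$ for all $p\le n$. On our curve $C$ we have moreover \cite[Remark 4.4 and Lemma 4.6]{ln}
\begin{equation}\label{eq:dr}
\min\{c+2r,\,g+r-1\}\le d_r\le r+\left\lceil\frac{rg}{r+1}\right\rceil .
\end{equation}
Since $0\le c\le\frac{g-1}2$, this gives $c+2\le d_1\le g-1$ and $d_2\ge c+4$.

It is convenient to work with the integer
$$
f(E):=\rk E\cdot\gamma(E)=(g+1)\rk E-h^0(E)-h^1(E).
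$$
Clearly $f(K\otimes E^*)=f(E)$. For a subbundle $N\subset E$ we have
\begin{equation}\label{eq:add}
f(E)\ge f(N)+f(E/N),
\end{equation}
with equality if and only if the connecting map $H^0(E/N)\ra H^1(N)$ is zero.

Call a bundle $N$ \emph{minimal} if $h^0(N)>\rk N$ and no proper subbundle of $N$ has this property. Any bundle with $h^0>\rk$ contains a minimal subbundle. The following is \cite[Lemma 3.9]{pr}, in the form given in \cite[Lemma 4.8]{ln}.

\begin{lem}[Paranjape--Ramanan]\label{lem:pr}
If $N$ is minimal of rank $p$ with $h^0(N)=p+s$, then $\deg N\ge d_{ps}$. In particular $\mu(N)\ge a_n$ for all $n\ge p$. \hfill$\square$
\end{lem}

\begin{lem}\label{lem:lines}
Let $e\ge0$ be an integer and $G$ a bundle of rank $m$ with $\mu(G)>e$. If every line subbundle of $G$ has degree at most $e$, then $h^0(G)\le m(e+1)-1$.
\end{lem}

\begin{proof}
Let $Z$ be an effective divisor of degree $e$. Non-zero sections of $G(-Z)$ vanish nowhere, so $H^0(G(-Z))\otimes\cO$ is a subbundle of $G(-Z)$. It is not the whole bundle, because $\deg G(-Z)>0$. So $h^0(G)\le h^0(G(-Z))+me\le m-1+me$.
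\end{proof}

\begin{lem}\label{lem:gg}
If $N$ is generically generated and $h^0(N^*)=0$, then $h^0(N)\le\deg N$.
\end{lem}

\begin{proof}
Let $p=\rk N$. There is an exact sequence $0\ra N^*\ra\cO^p\ra T\ra0$ with $T$ torsion, and $H^0(\cO^p)$ injects into $H^0(T)$. Multiplying by a section of $K$ with no zero on the support of $T$, we see that $H^0(K)^p\ra H^0(T\otimes K)$ has rank at least $p$. So $h^1(N)\le pg-p$, and Riemann--Roch gives the result.
\end{proof}

In Section 6 we also need the following theorem \cite[Theorem C]{cm}.

\medskip
\noindent{\bf Theorem of Coppens and Martens.}
\emph{If $c\ge3$, any line bundle $M$ with $h^0(M)\ge2$, $\deg M\le g-1$ and $f(M)=c$ has degree at most $2c+4$.}

\section{Two inequalities for the $d_r$}

For a line bundle $B$ and an effective divisor $D$, write
$$\nu(B,D):=h^0(B)-h^0(B(-D))$$
for the number of conditions imposed by $D$ on $B$. If $M$ is a generated line bundle, multiplication by a section with no zero on $D$ shows that $\nu(B\otimes M,D)\ge\nu(B,D)$. We denote by $\varphi_M$ the morphism defined by $M$.

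The case $n=p+q$ of our first inequality is contained in \cite[Lemmas 4.2 and 4.3]{ln}.

\begin{prop}\label{prop:slope}
On a smooth projective curve of any genus, if $p,q\ge1$ and $n\ge p+q$, then
$$
\frac{d_n}{n}\le\frac{d_p+d_q}{p+q}.
$$
Equality implies $d_n=nd_1$.
\end{prop}

\begin{proof}
Fix $n$. We may assume that $p\ge q$ and that $(p,q)$ minimises $\sigma:=\frac{d_p+d_q}{p+q}$ among the pairs with $p+q\le n$. Let $L$ and $M$ compute $d_p$ and $d_q$. Let $Z$ be a sum of $q-1$ general points and $A$ the subsheaf of $M(-Z)$ generated by its sections. Then $A$ is a generated pencil with $d_1\le\deg A\le d_q$. Put $t:=h^0(L)-h^0(L\otimes A^*)\ge1$. We claim that
\begin{equation}\label{eq:A}
\deg A\le\sigma t.
\end{equation}
If $t\ge p$, then $\sigma t\ge\frac12\sigma(p+q)=\frac12(d_p+d_q)\ge d_q\ge\deg A$. If $t<p$, the bundle $L\otimes A^*$ shows that $d_{p-t}\le d_p-\deg A$. The minimality of $\sigma$ then gives
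$$
\sigma(p-t+q)\le d_{p-t}+d_q\le\sigma(p+q)-\deg A,
$$
which is \eqref{eq:A}.

A divisor in $|A|$ imposes at least $t$ conditions on the tensor product of $L$ with any generated line bundle. Hence
$$
h^0(L\otimes M)=h^0(L\otimes M(-Z))+q-1\ge h^0(L\otimes A)+q-1\ge p+q+t,
$$
and then $h^0(L\otimes M\otimes A^j)\ge p+q+(j+1)t$ for all $j\ge0$. Write $n=p+q+jt+i$ with $0\le i<t$. Then $h^0(L\otimes M\otimes A^j)\ge(n+1)+(t-1-i)$, so by \eqref{eq:A}
$$
d_n\le\sigma(p+q)+j\deg A-(t-1-i)\le\sigma(n-i)-(t-1-i)\le\sigma n.
$$
If $d_n=\sigma n$, then $i=0$ and $t=1$. In this case $\sigma\ge d_1$ by \eqref{eq:A}, so $d_n=nd_1$.
\end{proof}

The second inequality is proved by Castelnuovo's method; compare \cite{ac} for sums of two birational series.

\begin{prop}\label{prop:two}
If $p\ge3$, $q\ge2$ and $d_q<qd_1$, then
$$d_{p+q}\le d_p+d_q-2.$$
\end{prop}

\begin{proof}
Let $L$ and $M$ compute $d_p$ and $d_q$. Let $X$ be the normalisation of the image of $(\varphi_L,\varphi_M):C\ra\PP^p\times\PP^q$ and $e$ the degree of $C\ra X$.

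Suppose first that $e\ge2$. We have $d_j\le e\,d_j(X)$ for all $j$, with equality for $j=p,q$ because $L$, $M$ and their sections come from $X$. So $d_q(X)<qd_1(X)$, and therefore $d_{p+q}(X)\ne(p+q)d_1(X)$. Proposition \ref{prop:slope} on $X$ gives
$$
d_{p+q}\le e\,d_{p+q}(X)\le e\big(d_p(X)+d_q(X)-1\big)\le d_p+d_q-2.
$$

Now let $e=1$ and let $D\in|M|$ be general. It is enough to prove
\begin{equation}\label{eq:nu}
\nu(L\otimes M,D)\ge q+2,
\end{equation}
since this says that $h^0(L\otimes M)\ge p+q+3$.

{\it Case} 1: $\varphi_M$ is not birational. Then $D$ contains fibres $F_1,\ldots,F_q$ of $\varphi_M$ over linearly independent points. Since $e=1$, we have $\nu(L,F_i)\ge2$. For each $i$ there is a section of $M$ vanishing on all $F_j$ with $j\ne i$ and nowhere on $F_i$. Multiplying these sections by $H^0(L)$ gives $\nu(L\otimes M,D)\ge2q\ge q+2$.

{\it Case} 2: $\varphi_M$ is birational. By the general position theorem \cite[Chapter III]{acgh}, $D$ consists of $d_q\ge q+2$ distinct points, any $q$ of which have independent images in $\PP^q$. Let $B$ be a fixed line bundle with $h^0(B)\ge2$. For general $D$ we have:
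\begin{enumerate}
\item[(i)] any two points of $D$ impose two conditions on $B$;
\item[(ii)] $\nu(B\otimes M,D)\ge q-1+\nu(B,D-Z)$ for any set $Z$ of $q-1$ points of $D$.
\end{enumerate}
For (i), the pairs of points which fail to impose two conditions on $B$ form a set of dimension at most $1$, and a pair with distinct images in $\PP^q$ imposes two conditions on the hyperplane. For (ii), there is a section of $M$ vanishing on $Z$ and nowhere on $D-Z$. Multiplying it by $H^0(B)$ shows that $D-Z$ imposes at least $\nu(B,D-Z)$ conditions on $B\otimes M(-Z)$. Also $\nu(B\otimes M,Z)=q-1$, as $Z$ avoids the base points of $B$.

Suppose that \eqref{eq:nu} fails. By (ii), any $d_q-q+1\ge3$ points of $D$ impose at most two conditions on $L$. By (i), the points of $D$ have distinct images under $\varphi_L$. These images are therefore collinear, that is, $\nu(L,D)=2$. So $B=L\otimes M^*$ has $p-1\ge2$ sections. Applying (i) and (ii) to this $B$ gives $\nu(L,D)\ge q+1\ge3$, a contradiction.
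\end{proof}

For $p=q=2$ we use a substitute.

\begin{lem}\label{lem:conic}
If $d_2<2d_1$, then $d_5\le2d_2$.
\end{lem}

\begin{proof}
If $L$ computes $d_2$, then $\varphi_L(C)$ is not a conic. So $h^0(L^2)\ge6$.
\end{proof}

\section{Bundles with $n+1$ sections}

Let $\mu\ge1$ be a rational number. Call a bundle $N$ \emph{$\mu$-critical} if it is generically generated, $0<\mu(N)\le\mu$, and every proper quotient bundle of $N$ has slope $>\mu$. Such a bundle is stable. For example, $\cO(x)$ is $\mu$-critical for any $x\in C$.

\begin{prop}\label{prop:embed}
Let $d\ge n\ge1$ and $\mu=\frac dn$, and let $N$ be $\mu$-critical of rank $p\le n$. Then $N\oplus\cO^{n-p}$ is a subsheaf of a semistable bundle of rank $n$ and degree $d$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$ and $d$, on the non-negative integer $n(\mu p-\deg N)$.

If $p=n$, take any bundle $E\supset N$ of rank $n$ and degree $d$. A proper quotient bundle of $E$ contains a proper quotient bundle of $N$ of the same rank, so has slope $>\mu$. Thus $E$ is stable.

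Let $r=n-p>0$. Since $d-\deg N\ge r\mu\ge r$, the inductive hypothesis in rank $r$, applied to $\cO(x)$, gives a semistable bundle $Q\supset\cO^r$ of rank $r$ and degree $d-\deg N$. If $\mu(N)=\mu$, we take $N\oplus Q$. So assume that $\mu(N)<\mu<\mu(Q)$. Consider the exact sequence
$$
\Hom(\cO^r,N)\ra\Ext^1(Q/\cO^r,N)\ra\Ext^1(Q,N)\ra\Ext^1(\cO^r,N).
$$
By Lemma \ref{lem:gg} the first space has dimension at most $r\deg N$. The second has dimension $p\deg Q>r\deg N$. So there is a non-split extension
$$
0\ra N\ra E\ra Q\ra0
$$
which splits over $\cO^r$. Then $E\supset N\oplus\cO^r$, and we are done if $E$ is semistable.

Otherwise let $R$ be a non-zero quotient bundle of $E$ of slope $\le\mu$ and of smallest possible rank. It is generically generated and its proper quotient bundles have slope $>\mu$, so it is stable. The map $N\ra R$ is non-zero because $\Hom(Q,R)=0$. Its image has slope $\le\mu$, so is not a proper quotient of $N$. Hence $N\subset R$. In particular $\mu(R)\ge\mu(N)>0$ and $R$ is $\mu$-critical. The sheaf $R/N$ is a quotient of $Q$, and is non-zero because the extension does not split. So $\deg(R/N)>\mu\rk(R/N)$, that is,
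$$
\mu\rk R-\deg R<\mu p-\deg N.
$$
By induction $R\oplus\cO^{n-\rk R}$ is contained in a semistable bundle of rank $n$ and degree $d$. Since $R$ is generically generated, it contains $N\oplus\cO^{\rk R-p}$, and the proof is complete.
\end{proof}

\begin{theorem}\label{thm:exist}
There exists a semistable bundle of rank $n$ and degree $d$ with $h^0\ge n+1$ if and only if $d\ge e_n$.
\end{theorem}

\begin{proof}
Such a bundle contains a minimal subbundle, so $\frac dn\ge a_n$ by Lemma \ref{lem:pr}.

Conversely, let $\mu=\frac dn\ge a_n$; note that $a_n>1$. Let $p\le n$ be the least integer with $\frac{d_p}p\le\mu$, let $L$ compute $d_p$ and let $N$ be its dual span:
$$
0\ra N^*\ra H^0(L)\otimes\cO\ra L\ra0.
$$
Then $N$ is generated of rank $p$ and degree $d_p$, with $h^0(N^*)=0$ and $h^0(N)\ge p+1$. We argue as in \cite[Proposition 4.9]{ln}. A proper quotient bundle $R$ of $N$ of rank $j$ is generated by $j+1$ sections and has $h^0(R^*)=0$. The resulting sequence $0\ra R^*\ra\cO^{j+1}\ra\det R\ra0$ shows that $\deg R\ge d_j>j\mu$. So $N$ is $\mu$-critical, and Proposition \ref{prop:embed} gives the required bundle.
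\end{proof}

\begin{theorem}\label{thm:dn}
Let $E$ be a semistable bundle of rank $n$ and degree $d\le d_n$. Then
$$h^0(E)\le n+1,$$
unless $d=d_n=nd_1$ and $E$ is not stable. If $d_n\ne nd_1$, the bound is attained in every degree $d$ with $e_n\le d\le d_n$.
\end{theorem}

\begin{proof}
Suppose $h^0(E)\ge n+2$ and let $N\subset E$ be a minimal subbundle, of rank $p$. If $h^0(N)\ge p+2$, then $d\ge\frac npd_{2p}$ by Lemma \ref{lem:pr}. This is impossible: for $n=p$ we have $d_n<d_{2p}$, and for $n>p$ we have $d_n\le\lceil\frac n{2p}\rceil d_{2p}<\frac npd_{2p}$.

So $h^0(N)=p+1$ and $h^0(E/N)>n-p$. Hence $E/N$ contains a minimal subbundle, of rank $q$ say. Its inverse image in $E$ has degree at least $d_p+d_q$, so
$$
\frac{d_p+d_q}{p+q}\le\frac dn\le\frac{d_n}n.
$$
Proposition \ref{prop:slope} now gives $d=d_n=nd_1$. Moreover $\mu(N)\ge\frac{d_p}p=d_1=\mu(E)$, so $E$ is not stable. The last assertion follows from Theorem \ref{thm:exist}.
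\end{proof}

\begin{rem}
When $d=d_n=nd_1$, the sharp bound is $h^0(E)\le2n$ \cite[Theorem 4.15(b)]{ln}. The range $d\le d_n$ cannot be enlarged. Indeed, on a smooth plane curve of degree $\delta\ge5$, the sum of two copies of the dual span of $\cO_C(1)$ is semistable of rank $4$ and degree $2\delta=d_4+1$, and has $6$ sections.
\end{rem}

\section{A lower bound for $\gamma_n$}

Fix $n$ and put
$$
b:=\min\{c,a_n\},\qquad b':=2g-2-b.
$$
Let $\cC$ be the class of non-zero bundles of rank at most $n$ whose Harder--Narasimhan slopes all lie in $[b,b']$. It is preserved by $E\mapsto K\otimes E^*$.

Let $E\in\cC$ be semistable. We call a proper subbundle $N\subset E$ \emph{admissible} if
$$
\mu(N)\ge b\quad\text{and}\quad\mu(E/N)\le b',
$$
and \emph{extremal} if it minimises $\Delta(N):=\mu(E)\rk N-\deg N\ge0$ among admissible subbundles. The correspondence $N\mapsto K\otimes(E/N)^*\subset K\otimes E^*$ preserves both admissibility and $\Delta$. A semistable bundle in $\cC$ with no admissible subbundle will be called \emph{elementary}.

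\begin{lem}\label{lem:cut}
If $N\subset E$ is extremal, then $N$ and $E/N$ belong to $\cC$. Consequently every bundle in $\cC$ has a filtration by subbundles with elementary factors.
\end{lem}

\begin{proof}
All subbundles of $N$ have slope at most $\mu(E)\le b'$. Suppose that $N$ has a quotient bundle $N/N'$ of slope $<b$. Then $N'\neq0$ and $\mu(N')>b$. Also $\mu(E/N')\le b'$, since $E/N'$ is an extension of $E/N$ by $N/N'$. So $N'$ is admissible. But $\Delta(N')<\Delta(N)$ because $\mu(N/N')<\mu(E)$, a contradiction. Hence $N\in\cC$, and $E/N\in\cC$ by duality. The second statement follows by induction on the rank, starting from the Harder--Narasimhan filtration.
\end{proof}

\begin{lem}\label{lem:big}
Let $F$ be elementary of rank $m$ with $\mu(F)\le g-1$. If $F$ has a proper subbundle with $h^0>\rk$, then $m\ge3$ and
$$
f(F)\ge m\big(g+1-2\lceil b\rceil\big)+2.
$$
\end{lem}

\begin{proof}
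By Lemma \ref{lem:pr}, $F$ has a proper subbundle $N$ with $\mu(N)\ge b$. As $N$ is not admissible, $\mu(F/N)>b'$. Hence
$$
\deg F>(m-1)b+b'.
$$
For $m=2$ this contradicts $\mu(F)\le g-1$, so $m\ge3$. The inequality also shows that the kernel of a quotient line bundle of $F$ of degree $\le b'$ would be admissible. So every line subbundle of $K\otimes F^*$ has degree $<b$, hence at most $\lceil b\rceil-1$. This number is non-negative because $h^1(F)\ge h^0(F)>0$, and it is less than $g-1\le\mu(K\otimes F^*)$. Lemma \ref{lem:lines} gives $h^0(F)\le h^1(F)\le m\lceil b\rceil-1$, and the result follows.
\end{proof}

\begin{prop}\label{prop:elem}
Let $F$ be elementary of rank $m$. Then either $f(F)\ge mb$, or $m\ge2$ and $f(F)\ge d_m-2$.
\end{prop}

\begin{proof}
By duality we may assume $\mu(F)\le g-1$. If $h^0(F)\le m$, then $f(F)\ge\deg F\ge mb$. So let $h^0(F)=m+s$ with $s\ge1$. If $m=1$, then $f(F)\ge c\ge b$. If $m\ge2$ and $F$ is minimal, then
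$$
f(F)\ge d_{ms}-2s\ge d_m+m(s-1)-2s\ge d_m-2.
$$

In the remaining case Lemma \ref{lem:big} gives $m\ge3$ and $f(F)\ge mu+2$, where $u=g+1-2\lceil b\rceil$. From $\lceil b\rceil\le c$ we get $u\ge2$. Since $n\ge3$ we have $b\le\frac{d_3}3$, so $\lceil b\rceil\le1+\lceil\frac g4\rceil\le\frac{g+7}4$ by \eqref{eq:dr}. This means that $g\le2u+5$. Now
$$
m(2u+5)\le(m+1)\big(m(u-1)+4\big),
$$
because the difference of the two sides is $(m-2)^2+m(m-1)(u-2)$. So $\lceil\frac{mg}{m+1}\rceil\le m(u-1)+4$, and \eqref{eq:dr} gives $d_m-2\le mu+2\le f(F)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $E\in\cC$ have rank $n$. If $n=4$, suppose that $f(E)<2d_2-4$. Then
$$f(E)\ge nb-2,$$
and the inequality is strict if $a_n>c$.
\end{prop}

\begin{proof}
For $1\le p\le n$ put $x(p):=d_p-2-pb$. Then $x(p)\ge-2$, with strict inequality if $a_n>c$.

Filter $E$ as in Lemma \ref{lem:cut}, and let $p_1\ge\cdots\ge p_k$ be the ranks of those factors $F$ for which $f(F)<b\rk F$. By Proposition \ref{prop:elem} and \eqref{eq:add}, we have $p_i\ge2$, $x(p_i)<0$ and
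$$
f(E)-nb\ge x(p_1)+\cdots+x(p_k).
$$
This proves the result if $k\le1$, so let $k\ge2$. Note that $d_{p_i}<p_ib+2<p_id_1$, since $b\le d_1-2$.

{\it Case} 1: $p_1\ge3$. Repeated use of Proposition \ref{prop:two} gives $\sum x(p_i)\ge x(\sum p_i)$, which suffices.

{\it Case} 2: all $p_i=2$ and $k\ge3$. Starting from $d_5\le2d_2$ (Lemma \ref{lem:conic}) and applying Proposition \ref{prop:two} repeatedly, we get $d_{2k-1}\le(k-1)(d_2-2)+4$. Hence
$$
kx(2)\ge x(2k-1)+(d_2-4-b)\ge x(2k-1).
$$

{\it Case} 3: $k=2$ and $p_1=p_2=2$. If $n=4$, then $f(E)\ge2d_2-4$, which we have excluded. So $n\ge5$ and $2d_2\ge d_5\ge5b$. Adding $d_2\ge b+4$ gives $d_2\ge2b+\frac43$, so $2x(2)\ge-\frac43>-2$.
\end{proof}

\section{The boundary case}

When $a_n>c$, Proposition \ref{prop:lower} leaves open the possibility that $f(E)=nc-1$. In this section we determine when this can happen. We begin with a criterion for a bundle to contain a pencil.

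\begin{lem}\label{lem:pencil}
Suppose that $n\ge3$, $d_1\ge3$,
$$
d_n\ge d_1+d_{n-1}-1,\quad\text{and}\quad d_j+d_{n-j}>d_1+d_{n-1}\ \text{ for }2\le j\le n-2.
$$
Let $E$ be a bundle of rank $n$ and degree $d_1+d_{n-1}$ with $h^0(E^*)=0$, generated by a subspace $V\subset H^0(E)$ of dimension $n+2$. Then $E$ has a line subbundle with $h^0\ge2$.
\end{lem}

\begin{proof}
Suppose not. Put $H=\det E$ and define a bundle $G$ of rank $2$ by
$$
0\ra G^*\ra V\otimes\cO\ra E\ra0.
$$
Then $\det G=H$, $h^0(G^*)=0$, and $V^*$ is a subspace of $H^0(G)$ which generates $G$. Let $\mathcal P$ be the set of line subbundles $B\subset G$ for which $W_B:=V^*\cap H^0(B)$ has dimension at least $2$.

{\it Step} 1: {\it if $B\in\mathcal P$, then $B$ computes $d_1$ and $H\otimes B^*$ computes $d_{n-1}$.}
Write $\dim W_B=j+1$. The space $V^*/W_B$, of dimension $n-j+1$, injects into the sections of $G/B=H\otimes B^*$ and generates this bundle, which is non-trivial. So $j\le n-1$, $\deg B\ge d_j$ and $\deg(G/B)\ge d_{n-j}$. The hypothesis forces $j=1$ or $j=n-1$. If $j=n-1$, the annihilator $W_B^\perp\subset V$ has dimension $2$, and the evaluation map $W_B^\perp\otimes\cO\ra E$ kills $(G/B)^*$. Its image then has rank $1$, contrary to our assumption. So $j=1$ and both degree inequalities are equalities. In particular $W_B=H^0(B)$.

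{\it Step} 2: {\it distinct members of $\mathcal P$ are not isomorphic.}
Two of them isomorphic to $B$ would give an injection $B\oplus B\ra G$ taking all sections into $V^*$. It is not an isomorphism, because $2d_1<\deg G$. So some non-zero linear combination $B\ra G$ of the two inclusions vanishes at a point. The saturation of its image is a member of $\mathcal P$ of degree $>d_1$, contradicting Step 1.

{\it Step} 3: {\it $\mathcal P$ is infinite.}
We have $\deg H\le d_n+1<d_{n+2}$, so $h^0(H)\le n+2$. The Grassmannian of $2$-dimensional subspaces $W\subset V^*$ has dimension $2n$. Hence those $W$ for which $\Lambda^2W\ra H^0(H)$ is zero form a non-empty set of dimension at least $n-2\ge1$. By Step 1, each such $W$ equals $W_B$ for some $B\in\mathcal P$.

{\it Step} 4. Let $\Sigma\subset C\times C$ be the set of pairs of distinct points which lie in a reduced divisor $D\in|B|$ for some $B\in\mathcal P$. By Steps 2 and 3, the closure of $\Sigma$ contains infinitely many distinct curves, so $\Sigma$ is dense. By Step 1, every such $D$ has $\nu(H,D)=h^0(H)-n$. If $h^0(H)\le n+1$, the finite morphism $\varphi_H$ contracts each $D$ to a point, which contradicts the density of $\Sigma$. If $h^0(H)=n+2$, then $H$ is very ample because $\deg H-2<d_n$, and each $D$ consists of $d_1\ge3$ collinear points of $C\subset\PP^{n+1}$. The density of $\Sigma$ now contradicts the trisecant lemma \cite[Chapter III]{acgh}.
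\end{proof}

\begin{prop}\label{prop:boundary}
Suppose that $a_n>c$ and $d_n\ge nc+2$. If $n=4$, suppose also that $d_2\ge2c+2$. Then $f(E)\ge nc$ for every semistable bundle $E\in\cC$ of rank $n$.
\end{prop}

\begin{proof}
Here $b=c$ and
\begin{equation}\label{eq:above}
d_j\ge jc+1\qquad\text{for }1\le j\le n.
\end{equation}
Suppose that $f(E)<nc$. By Lemma \ref{lem:cut} and Proposition \ref{prop:elem}, there is an integer $p$ with
\begin{equation}\label{eq:p}
2\le p<n\quad\text{and}\quad d_p=pc+1.
\end{equation}
In particular $n\ge3$.

{\it Step} 1: {\it $c\ge3$.}
Since $d_p\ge p+2$, we have $c\ge2$. If $c=2$, then \eqref{eq:dr} and \eqref{eq:p} give $p\ge g-2$. So $n\ge g-1$, and $d_{g-1}\le2g-2$ contradicts \eqref{eq:above}.

For later use, note that $d_n\ge nc+2$ and \eqref{eq:dr} give $\frac{ng}{n+1}>n(c-1)+1$, whence
\begin{equation}\label{eq:genus}
g\ge(n+1)(c-1)+2\ge4c-2.
\end{equation}

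{\it Step} 2: {\it let $M$ be a line bundle with $f(M)=c$, $\deg M\le g-1$ and $h^0(M)=r+1\ge2$. Then either $r=1$, or $r=2$, $c=3$, $d_2=7$ and $n=3$.}
By the theorem of Coppens and Martens, $r\le\lfloor\frac c2\rfloor+2$. If $r\ge3$, then
$$
d_3\le\deg M-(r-3)=c+r+3\le\left\lfloor\tfrac{3c}2\right\rfloor+5\le3c,
$$
contradicting \eqref{eq:above}. If $r=2$, then $2c+1\le d_2\le c+4$, so $c=3$ and $d_2=7$. Lemma \ref{lem:conic} gives $d_5\le14$, so $n\le4$ by \eqref{eq:above}. The value $n=4$ is excluded by hypothesis.

{\it Step} 3: {\it \eqref{eq:p} implies $p=n-1$.}
This is clear if $n=3$. If $n>3$, then by Step 2 the Clifford index is computed by a generated pencil $A$ of degree $d_1=c+2$. Let $L$ compute $d_p$. Since $\deg(L\otimes A^*)=(p-1)c-1<d_{p-1}$, we have $h^0(L\otimes A^*)\le p-1$. The base-point-free pencil trick gives $h^0(L\otimes A)\ge p+3$. So $d_{p+2}\le(p+1)c+3\le(p+2)c$, and $p+2>n$ by \eqref{eq:above}.

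From now on $p=n-1$, and we know that
\begin{equation}\label{eq:others}
d_p=pc+1,\qquad d_j\ge jc+2\quad\text{for }1\le j\le n,\ j\ne p.
\end{equation}

{\it Step} 4: {\it the structure of $E$.}
By \eqref{eq:others} and Proposition \ref{prop:elem}, an elementary bundle of rank $m$ has $f\ge mc$ if $m\ne p$, and $f\ge pc-1$ if $m=p$. So $E$ is not elementary and has an extremal subbundle $N$. By Lemma \ref{lem:cut}, one of the bundles $N$ and $E/N$, say $F$, is elementary of rank $p$ with $f(F)=pc-1$. The other is a line bundle $M\in\cC$ with $f(M)=c$, and \eqref{eq:add} is an equality. Thus
$$
h^i(E)=h^i(F)+h^i(M)\qquad(i=0,1).
$$
Replacing $E$ by $K\otimes E^*$ if necessary, we may assume that $\mu(F)\le g-1$.

Since $f(F)<pc\le\deg F$, we have $h^0(F)=p+s$ with $s\ge1$. By \eqref{eq:genus} we have $g+1-2c\ge c$, so Lemma \ref{lem:big} shows that $F$ is minimal. If $s\ge2$, then $ps\ge n$ and
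$$
f(F)\ge d_{ps}-2s\ge d_n-n+(p-2)s\ge d_n+n-6\ge nc-1,
$$
which is false. So $h^0(F)=p+1$ and $\deg F=d_p$. The subsheaf of $F$ generated by its sections is again minimal of rank $p$, so has degree at least $d_p$. Hence $F$ is generated.

If $\deg M=c$, then $\deg E=nc+1$ and $h^0(E)=n+1$. This contradicts Theorem \ref{thm:exist}, since $na_n>nc+1$ by \eqref{eq:others}. As $\deg M\equiv c\bmod2$, it follows that $\deg M\ge c+2>\mu(F)$ and $h^0(M)\ge2$. By semistability $F$ is the subbundle, and we have a sequence
\begin{equation}\label{eq:ext}
0\ra F\ra E\ra M\ra0
\end{equation}
which is exact on global sections.

{\it Step} 5: {\it the case $\deg M\le g-1$.}
By Step 2, either $M$ is a pencil of degree $c+2$ and $\mu(E)=c+\frac3n$, or $n=c=3$, $M$ computes $d_2=7$ and $\mu(E)=\frac{14}3$. In both cases $\mu(E)<c+2\le d_1$, so $E$ has no line subbundle with $h^0\ge2$.

We claim that $M$ has a subsheaf $A$ computing $d_1$, and that the numerical hypotheses of Lemma \ref{lem:pencil} hold. Whenever $d_1=c+2$, these hypotheses follow from \eqref{eq:others}. In the first case we take $A=M$. In the second, $\varphi_M$ maps $C$ birationally onto a plane septic, because $7$ is prime. If the septic is singular, projection from a singular point gives a pencil $A\subset M$ of degree at most $5=c+2$. If it is smooth, then $d_1=6$ and $d_3=12=d_1+d_2-1$ by Noether's theorem (see \cite[Section 8]{ln}), and we take $A=M(-x)$ for any point $x$. This proves the claim.

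The inverse image of $A$ in $E$ is an extension of $A$ by $F$ which is exact on global sections. It is therefore generated, has $n+2$ sections and has degree $d_1+d_{n-1}$. Its dual has no sections, since this is true of $F^*$ and $A^*$. Lemma \ref{lem:pencil} now gives a contradiction.

{\it Step} 6: {\it the case $\deg M\ge g$.}
Put $B=K\otimes M^*$ and $h=h^0(B)$. Then $c\le\deg B=c+2h-2\le g-2$. By Step 2, either $h\le2$, or $h=3$ and $n=c=3$. The subbundle $B\subset K\otimes E^*$ is extremal. A line subbundle of larger degree would be admissible with smaller $\Delta$, so none exists. Also $\mu(K\otimes E^*)>\deg B$. Since $h^1(F)=p(g-c)$ by Riemann--Roch, Lemma \ref{lem:lines} gives
\begin{equation}\label{eq:final}
(n-1)(g-c)+h=h^1(E)\le n(c+2h-1)-1.
\end{equation}
By \eqref{eq:genus}, $g-c\ge n(c-1)+1$. If $h\le2$, we obtain
$$(n-1)\big(n(c-1)+1\big)\le n(c+3)-3,$$
which implies $(n-2)(c-1)<3$. So in all cases $n=c=3$ and $d_2=7$. Now \eqref{eq:final} reads $2(g-3)\le5h+5\le20$, so $g\le13$.

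Thus $C$ is birational to a plane septic, which has no point of multiplicity $\ge3$ because $d_1\ge5$. Counting infinitely near points, the septic has $15-g\ge2$ double points. Choose one of them in the plane, and a second either in the plane or in the first neighbourhood of the first. The conics through these two points cut out on $C$ a series of dimension $3$ and degree $14$ with a fixed part of degree at least $4$. So $d_3\le10$, contradicting $d_3\ge3c+2=11$.
\end{proof}

For $n=c=3$, bundles with at least six sections were studied in detail in \cite{ln3}, and the last two steps overlap with that paper.

\section{The value of $\gamma_n$}

\begin{theorem}\label{thm:main}
For every curve $C$ of genus $g\ge4$,
$$
\gamma_n=\min\left\{\gamma_1,\frac{e_n-2}{n}\right\}\ \text{ if } n\neq4,\qquad
\gamma_4=\min\left\{\gamma_1,\frac{e_4-2}{4},\frac{d_2-2}{2}\right\}.
$$
\end{theorem}

\begin{proof}
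Since $e_n\le nd_1\le n(g-1)$, Theorem \ref{thm:exist} gives $\gamma_n\le\frac{e_n-2}n$. Taking direct sums gives $\gamma_n\le\gamma_1$ and $\gamma_4\le\gamma_2\le\frac{d_2-2}2$. So $\gamma_n$ is at most the stated value.

For the converse, let $E$ be semistable of rank $n$ with $h^0(E)\ge n+1$ and $\mu(E)\le g-1$. Then $\mu(E)\ge a_n$, so $E\in\cC$. We may assume that $f(E)<nc$ and, if $n=4$, that $f(E)<2d_2-4$. We must show that $f(E)\ge e_n-2$.

If $a_n\le c$, Proposition \ref{prop:lower} gives $f(E)\ge na_n-2$. This suffices, as $f(E)$ is an integer.

If $a_n>c$, the same proposition gives $f(E)=nc-1$. For $n=4$, the inequality $4c-1<2d_2-4$ shows that $d_2\ge2c+2$. So Proposition \ref{prop:boundary} forces $d_n\le nc+1$, and $f(E)\ge d_n-2\ge e_n-2$.
\end{proof}

\begin{cor}
The gonality sequence of $C$ determines $\gamma_n$ for all $n$.
\end{cor}

\begin{proof}
We have $g=d_r-r$ for large $r$, and $\gamma_1=\min\{d_r-2r\;|\;d_r\le g-1\}$.
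\end{proof}

The theorem also gives a sufficient condition for the equality predicted by Mercat's conjecture.

\begin{cor}
If $d_p\ge p\gamma_1+2$ for $2\le p\le n$, then $\gamma_n=\gamma_n'=\gamma_1$.
\end{cor}

\begin{proof}
We have $e_n\ge n\gamma_1+2$ and, for $n\ge2$, $\frac{d_2-2}2\ge\gamma_1$. So $\gamma_n=\gamma_1$, and $\gamma_n\le\gamma_n'\le\gamma_1$.
\end{proof}

We now turn to general curves. The hypothesis of the next corollary holds for every Petri curve.

\begin{cor}\label{cor:general}
Suppose that $g\ge5$ and $d_r=r+\lceil\frac{rg}{r+1}\rceil$ for all $r$. Then, for all $n\ge1$,
$$
\gamma_n=\frac{d_n-2}n=\frac1n\left(g-\left\lfloor\frac{g}{n+1}\right\rfloor+n-2\right).
$$
\end{cor}

\begin{proof}
For $p\le n$ we have $\frac{d_p}p\ge1+\frac g{n+1}$, so $e_n=d_n$. Next, $c=\lfloor\frac{g-1}2\rfloor\ge2$ and
$$
ng\le n(2c+2)\le(n+1)\big(n(c-1)+2\big),
$$
the difference of the last two terms being $(n-1)(n-2)+n(n-1)(c-2)$. Hence $d_n-2\le nc$. Finally $\frac{4g}5+2\le\frac{4g}3$ gives $d_4-2\le2(d_2-2)$. Now apply Theorem \ref{thm:main}.
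\end{proof}

So the upper bound of \cite[Lemma 2.3]{ln} is the exact value on a general curve of genus $g\ge5$, in every rank.

For a smooth plane curve of degree $\delta$ we have $\gamma_1=\delta-4$. Noether's theorem \cite[Section 8]{ln} says that $d_r=\alpha\delta-\beta$ whenever $r=\frac{\alpha(\alpha+3)}2-\beta<g$ with $0\le\beta\le\alpha$.

\begin{cor}\label{cor:plane}
Let $C$ be a smooth plane curve of degree $\delta\ge7$. Let $2\le n<g$ and let $k$ be the largest integer with $\frac{k(k+3)}2\le n$. Then $\gamma_4=\frac\delta2-1$ and, for $n\ne4$,
$$
\gamma_n=\frac1n\left(\min\left\{d_n,\left\lceil\frac{2n\delta}{k+3}\right\rceil\right\}-2\right).
$$
\end{cor}

\begin{proof}
For fixed $\alpha$, the ratio $\frac{d_r}r$ decreases as $r$ increases, and its last value is $\frac{2\delta}{\alpha+3}$. So $a_n=\min\{\frac{d_n}n,\frac{2\delta}{k+3}\}$. If $\delta\ge8$ or $n\ge5$, then $a_n\le\delta-4$. If $\delta=7$ and $n\le4$, then $e_n\le\lceil\frac{7n}2\rceil\le3n+2$. So $e_n-2\le n\gamma_1$ in all cases. For $n=4$ we have $e_4=2\delta-1$ and
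$$
\frac{d_2-2}2=\frac\delta2-1<\frac{e_4-2}4\le\gamma_1 .
$$
The result follows from Theorem \ref{thm:main}.
\end{proof}

The last inequality shows that the third term in the formula for $\gamma_4$ cannot be dropped.

\section{Problems}

Theorem \ref{thm:main} gives a lower bound for $\gamma_n'$ on every curve, but we have not determined $\gamma_n'$ in general. Two further questions are suggested by the proofs.

\begin{pr}
On an arbitrary curve, find the degrees in which there is a stable bundle of rank $n$ with $h^0\ge n+1$.
\end{pr}

The bundles produced by Proposition \ref{prop:embed} may be strictly semistable. Theorem \ref{thm:exist} answers the question for degrees coprime to $n$.

\begin{pr}
Classify the bundles which compute $\gamma_n$ when $\gamma_n<\gamma_1$.
\end{pr}

For $n\ne4$ they include all semistable bundles of rank $n$ and degree $e_n$ with $n+1$ sections.

\end{document}
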